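\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\Alt}{\mathfrak A_4}

\begin{document}

\title[Fano surfaces with maximal Picard number]{Period lattices and N\'eron--Severi groups of Fano surfaces with maximal Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the period lattice of every cubic threefold in the two-dimensional tetrahedral family, which contains the Klein cubic, and we express the coefficients of the cubic as modular functions. For every Fano surface of Picard number $25$, we determine the fibrations onto curves of positive genus and the discriminant of the N\'eron--Severi group. We find infinitely many orders $\OO$ for which $(\CC/\OO)^5$ is the intermediate Jacobian of a cubic, and we prove that rank $25$ and discriminant $11^{10}$ characterize the Klein cubic. The Picard numbers of Fano surfaces are exactly $1,\dots,13,15,17,25$.
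\end{abstract}

\maketitle

Key-words: Fano surface, intermediate Jacobian, Picard number, Hermitian lattice.

MSC: 14J29, 14K30 (primary); 14J70, 14K22, 11E39 (secondary).

\section{Introduction.}

The lines of a smooth complex cubic threefold $X\subset\mathbb P^4$ form a smooth surface $S$, its Fano surface. The intermediate Jacobian of $X$ is identified with the Albanese variety
\[A=H^0(\Omega_S)^*/H_1(S,\Z).\]
It has a principal polarization $\Theta$, and the Albanese map $\vartheta:S\to A$ is an embedding whose image has class $\Theta^3/3!$ \cite{CG}. The divisor $\Theta=\vartheta(S)-\vartheta(S)$ is singular only at $0$, where its projectivized tangent cone is $X$ \cite{B2}. The N\'eron--Severi group $\NS(S)$, taken modulo torsion, contains $\vartheta^*\NS(A)\simeq\NS(A)$ with index $2$, and is generated by it and the incidence class $\frac12\vartheta^*\Theta$ \cite{R2}. Its rank $\rho(S)$ is thus at most $25$.

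For the Klein cubic, Adler \cite{A2} showed that $A\simeq(\CC/\Z[\nu])^5$, where $\nu=\frac{-1+i\sqrt{11}}2$. Roulleau \cite[Theorem 2]{R1} computed the period lattice of this cubic. He proved that $\NS(S)$ has rank $25$ and discriminant $11^{10}$, and that the irrational fibrations of $S$ are parametrized by $\mathbb P^4(\Q(\nu))$. He treated the Fermat cubic in \cite{R2}, and found infinitely many surfaces with $\rho(S)=25$ in two pencils \cite{R2,R3}. We extend his period computation to a two-dimensional family, and the rest of his theorem to all Fano surfaces with $\rho(S)=25$. We also prove a converse.

We call a smooth cubic \emph{tetrahedral} if its equation is invariant under the $5$-dimensional representation of the alternating group $\Alt$ in which the elements of order $2$ and $3$ have traces $1$ and $-1$. Hartlieb \cite{Ha} proved that these cubics, among which is the Klein cubic, are dense in a special surface of $\mathcal A_5$.

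We need some notation. Put $\omega=e^{2i\pi/3}$, $\E=\Z[\omega]$, $\sigma_0=\frac{3+i\sqrt3}6$, and $E_\tau=\CC/(\Z+\tau\Z)$ for $\tau$ in the upper half plane $\HH$. Let $j$ be the modular invariant, and let
\[t(\sigma)=\bigl(\eta(\sigma)/\eta(3\sigma)\bigr)^{12},\qquad j_3=(t+27)^2/t .\]
We define holomorphic functions $\alpha,\beta$ on $\HH$ by
\begin{equation}\label{mod}
\alpha^2=1-\frac{j_3}{108},\quad\alpha(\sigma_0)=1,\qquad
\beta^2=1-\frac{j}{1728},\quad\beta(\omega)=1 .
\end{equation}
For $z=(z_0,\dots,z_4)\in\E^5$ and $\{k,l,m\}=\{1,2,3\}$, put
\[n=\tfrac12(z_0+z_1+z_2+z_3),\qquad w_k=\tfrac12\omega^{-k}(z_0+z_k-z_l-z_m).\]
For $\sigma,\tau\in\HH$, put $\lambda=\frac{\sigma-\sigma_0}{\sigma-\bar\sigma_0}$ and $\mu=\frac{\tau-\omega}{\tau-\bar\omega}$. Let $\Lambda_{\sigma,\tau}\subset\CC^5$ be the lattice of vectors
\begin{equation}\label{per}
(\zeta_1,\dots,\zeta_5)=(n-\lambda z_4,\ \bar z_4-\lambda\bar n,\ w_1-\mu\bar w_1,\ w_2-\mu\bar w_2,\ w_3-\mu\bar w_3)
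\end{equation}
with $z\in\E^5$. Finally, for complex numbers $\alpha,\beta$, let $X_{\alpha,\beta}$ be the cubic
\[(\alpha-1)x^3+(\alpha+1)y^3+2u_1u_2u_3=\sum_{k=1}^3\bigl(\omega^k\sqrt[3]{\beta-1}\,x+\omega^{-k}\sqrt[3]{\beta+1}\,y\bigr)u_k^2 .\]

\begin{thm}\label{T1}
1) The cubic $X_{\alpha,\beta}$ is smooth if and only if $\alpha\notin\{1,-1,\beta\}$. Every tetrahedral cubic is of this form.

2) If $X_{\alpha(\sigma),\beta(\tau)}$ is smooth, its intermediate Jacobian is $\CC^5/\Lambda_{\sigma,\tau}$, with
\[c_1(\Theta)=\frac i{\sqrt3}\Bigl(\sum_{k=1}^2\frac{d\zeta_k\wedge d\bar\zeta_k}{1-|\lambda|^2}+\sum_{k=3}^5\frac{d\zeta_k\wedge d\bar\zeta_k}{1-|\mu|^2}\Bigr).\]

3) This variety is isogenous to $E_\sigma\times E_{3\sigma}\times E_\tau^3$. Hence $\rho(S)=25$ if and only if $\sigma$ and $\tau$ lie in the same imaginary quadratic field. Each such field occurs on a dense subset of the family.
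\end{thm}

Now let $S$ be any Fano surface with $\rho(S)=25$. Then $A$ is isogenous to a power of an elliptic curve with complex multiplication by a field $K$ \cite[Exercise 5.6.10]{BL}. By the theorem of Borevich and Faddeev (see \cite[Theorem 3.2]{JK}),
\[A\simeq\CC/\mathfrak a_1\times\dots\times\CC/\mathfrak a_5,\]
where the $\mathfrak a_k$ are invertible ideals of uniquely determined orders $\OO_1\supset\dots\supset\OO_5$ of $K$. Let $D_k<0$ be the discriminant of $\OO_k$.

\begin{thm}\label{T2}
Let $S$ be a Fano surface with $\rho(S)=25$.

1) The group $\NS(S)$ has discriminant $|D_2D_3^2D_4^3D_5^4|$.

2) The classes of fibres of connected fibrations of $S$ onto curves of positive genus are in bijection with $\mathbb P^4(K)$, and they generate $\vartheta^*\NS(A)$.

3) If all the $D_k$ are equal to the same odd number $D$, then
\[\NS(S)\simeq\langle1\rangle\oplus\langle-1\rangle^{14}\oplus\langle D\rangle^{10}.\]
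\end{thm}

For the Fermat cubic the $D_k$ are $-3,-3,-3,-3,-27$, and we recover the discriminant $3^{18}$ of \cite{R2}. The next result shows that the Klein cubic is the first term of an infinite series, and that it is determined by its N\'eron--Severi group.

\begin{thm}\label{T3}
1) Let $\OO$ be the quadratic order of discriminant $D<0$. There is a tetrahedral cubic with $\rho(S)=25$ and $D_1=\dots=D_5=D$ if and only if $D\equiv5\bmod8$, $D\ne-3$, and $\OO$ has an invertible ideal of norm $3$. These values are $D=-11,-35,-51,-59,-75,-83,\dots$

2) For each of these $D$ there is a tetrahedral cubic with $A\simeq(\CC/\OO)^5$ as an unpolarized variety. The number of such cubics, up to isomorphism, tends to infinity with $|D|$.

3) Among all smooth cubic threefolds, the Klein cubic is the only one for which $\NS(S)$ has rank $25$ and discriminant $11^{10}$. It is also the only one with $A\simeq(\CC/\Z[\nu])^5$.
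\end{thm}

The Picard numbers $1,12,13,15,25$ appear in \cite{R2,R3}. We obtain the whole range, which is the same as for abelian fivefolds.

\begin{thm}\label{T4}
The Picard numbers of Fano surfaces are exactly $1,2,\dots,13$, $15$, $17$ and $25$.
\end{thm}

The main tool for Theorem \ref{T1} is a degeneration to a cubic with five $A_2$ points. The use of such points to produce Eisenstein lattices comes from the work of Allcock, Carlson and Toledo on cyclic cubics \cite{ACT,CT}. We do not classify all cubics with $\rho(S)=25$. In particular, we do not know whether the conditions of Theorem \ref{T3} 1) remain necessary outside the tetrahedral family.

\section{The period lattice of a tetrahedral cubic.}

Let $g(x,y)$ be a cubic form and let $\ell_1,\ell_2,\ell_3$ be non-zero linear forms in $x,y$. Put
\begin{equation}\label{V4}
F=g+2u_1u_2u_3-\sum\ell_ku_k^2,\qquad G=g-\ell_1\ell_2\ell_3 .
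\end{equation}
The group $V\simeq(\Z/2)^2$ of even sign changes of the $u_k$ preserves $F$.

\begin{lem}\label{smooth}
The cubic $F=0$ is smooth if and only if $gG$ has six distinct roots in $\mathbb P^1$.
\end{lem}

\begin{proof}
The singular points are given by $u_lu_m=\ell_ku_k$ and $dg=\sum u_k^2\,d\ell_k$. At such a point, the number of non-zero $u_k$ is $0$, $1$ or $3$. In the first case, the equations say that $(x:y)$ is a multiple root of $g$. In the second, they say that $\ell_k=0$ and $dg=u_k^2\,d\ell_k$. By Euler's relation, this is solvable exactly when the root of $\ell_k$ is a simple root of $g$. In the third case $u_k^2=\ell_l\ell_m$, so $dG=0$. Conversely, a multiple root of $G$ at which no $\ell_k$ vanishes gives the singular points $u_k=\sqrt{\ell_l}\sqrt{\ell_m}$. Since the common roots of $g$ and $G$ are the common roots of $g$ and $\ell_1\ell_2\ell_3$, the lemma follows.
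\end{proof}

The representation of $\Alt$ is generated by $V$ and the substitution $x\mapsto\omega x$, $y\mapsto\bar\omega y$, $u_k\mapsto u_{k+1}$. An invariant cubic form is $g+cu_1u_2u_3-\sum\ell_ku_k^2$, with $g\in\langle x^3,y^3\rangle$ and $\ell_k=\omega^kPx+\omega^{-k}Qy$. Suppose that it is smooth. Then $\ell_k\neq0$, and $c\ne0$ because $X$ contains no plane, so we take $c=2$. By Lemma \ref{smooth}, we can rescale $x$ and $y$ so that $G$ is a multiple of $x^3+y^3$ and $Q^3-P^3=2$. We obtain $X_{\alpha,\beta}$, with $G=(\alpha-\beta)(x^3+y^3)$. This proves part 1) of Theorem \ref{T1}.

Let $B=\CC\setminus\{\pm1\}$ and $M=\{(\alpha,\beta)\in B^2:\alpha\ne\beta\}$. Over $M$, we rescale $x,y$ so that
\[\ell_k=\omega^kx+\omega^{-k}y,\quad g=ax^3+by^3,\quad a=\frac{\alpha-1}{\beta-1},\quad b=\frac{\alpha+1}{\beta+1}.\]
This identifies $M$ with $\{ab(a-1)(b-1)(a-b)\ne0\}$, and
\begin{equation}\label{ab}
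\frac{\alpha-1}{\alpha+1}=\frac{a(b-1)}{b(a-1)},\qquad\frac{\beta-1}{\beta+1}=\frac{b-1}{a-1}.
\end{equation}
As $\Alt$ acts with determinant $1$, the Griffiths residue identifies the linear forms with $H^{2,1}(X)$ equivariantly.

\begin{lem}\label{lattice}
For $(a,b)\in M$ close to $(0,1)$, we can identify $H_1(A,\Z)$ with $\Lambda=\E^5$ so that:

1) the polarization is $\psi(z,z')=\frac2{\sqrt3}\im\bigl(\sum_{k=0}^3\bar z_kz_k'-\bar z_4z_4'\bigr)$;

2) the group $V$ permutes $z_0,\dots,z_3$ simply transitively and fixes $z_4$, and an element $r\in\Alt$ acts by $z\mapsto\omega(z_0,z_3,z_1,z_2,z_4)$;

3) the monodromy around $a=0$ (resp.\ $b=1$) multiplies $z_4$ (resp.\ $z_0,\dots,z_3$) by a primitive sixth root of unity and fixes the other coordinates.
\end{lem}

\begin{proof}
For $(a,b)=(0,1)$ we have $g=y^3$ and $G=-x^3$. There are five singular points: the point $y=u_1=u_2=u_3=0$, and four points on $x=0$, permuted simply transitively by $V$. At each of them, the Hessian of $F$ with respect to the $u_k$ is non-degenerate. By the Morse lemma with parameters, the local equations of the family are
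\[a+by^3+\sum v_k^2=0\quad\text{and}\quad(b-1)+(a-1)x^3+\sum v_k^2=0\]
respectively. These are $A_2$ singularities. Each Milnor lattice is unimodular of rank $2$, with monodromy of order $6$. The five lattices $H_0,\dots,H_4$ are mutually orthogonal, so their sum is the rank $10$ lattice $H_3(X,\Z)=H_1(A,\Z)$. Here $H_4$ belongs to the first point.

The group $\Alt$ has no non-zero invariant in $H_3(X,\Z)$. Hence it acts on $H_4$ through a subgroup of order $3$ of $SL_2(\Z)$, and the stabilizer of $H_0$ acts non-trivially on $H_0$. Identify $H_0$ with $\E$ so that $\psi(1,\omega)=1$ and a generator $r$ of this stabilizer acts by $\omega$. Transport this identification to $H_1,H_2,H_3$ by $V$, and identify $H_4$ with $\E$ so that $r$ acts by $\omega$. After numbering suitably, we get 2), and also 1) up to the sign of the last term. That sign is negative, because $r$ has both eigenvalues $\omega$ and $\bar\omega$ on the $V$-invariant part of the tangent space. The monodromy commutes with $\Alt$, which gives 3).
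\end{proof}

We have $\sum_0^3|z_k|^2=|n|^2+\sum|w_k|^2$. The group $V$ fixes $(n,z_4)$ and changes the signs of the $w_k$. The element $r$ multiplies $(n,z_4)$ by $\omega$ and permutes the $w_k$. Thus a real endomorphism commuting with $\Alt$ is $\CC$-linear in $(n,z_4)$ and acts in the same way on each $w_k$.

In particular, an invariant complex structure polarized by $\psi$ acts on the $(n,z_4)$-plane by $-i$ on a negative line $\CC(\lambda,1)$, and by $i$ on the orthogonal line. On each $w_k$-plane, it has a holomorphic coordinate $w_k-\mu\bar w_k$ with $|\mu|<1$. So \eqref{per} gives holomorphic coordinates, in which $\psi$ is the form displayed in Theorem \ref{T1}. We obtain a multivalued holomorphic period map $(\sigma,\tau):M\to\HH^2$, which we have to invert.

Let $N$ be the lattice $\E^2$ of the $(n,z_4)$-plane, and let $\E^3$ be the lattice of the $w$-space. The lattices $\Lambda$ and $N\oplus\E^3$ agree after inverting $2$. Let $\Gamma^+$ be the group generated by $\sigma\mapsto\sigma+1$ and $\sigma\mapsto-1/(3\sigma)$. It is a maximal Fuchsian group, of type $(2,6,\infty)$. Its Hauptmodul $j_3$ takes the values $108$ and $0$ at the elliptic points of order $2$ and $6$.

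\begin{lem}\label{groups}
1) The tori defined by $N$ and $\E^3$ are $E_\sigma\times E_{3\sigma}$ and $E_\tau^3$.

2) An endomorphism of $\Lambda$ commuting with $\Alt$ preserves $N$ and $\E^3$.

3) The monodromy acts on $(\sigma,\tau)$ through $\Gamma^+\times PSL_2(\Z)$.
\end{lem}

\begin{proof}
1) The vectors $(1,1)$ and $\sqrt{-3}(\sigma_0,\bar\sigma_0)=(\omega,-\bar\omega)$ form a basis of $N$. Since $\sigma_0-\lambda\bar\sigma_0=(1-\lambda)\sigma$, the image of $N$ under $(\zeta_1,\zeta_2)/(1-\lambda)$ is
\[\{(\varepsilon,\bar\varepsilon):\varepsilon\in\E\}+\sigma\{(\varepsilon,\bar\varepsilon):\varepsilon\in\sqrt{-3}\,\E\}.\]
As $\sqrt{-3}\,\E$ has index $3$ in $\E$, this gives $E_\sigma\times E_{3\sigma}$. The map $w\mapsto(w-\mu\bar w)/(1-\mu)$ sends $1,\omega$ to $1,\tau$.

2) The lattice $N$ is the sum of $\Lambda^V=2\E\oplus\E$ and twice the projection $\frac12\E\oplus\E$ of $\Lambda$. Moreover $w_k(\Lambda)=\frac12\E$.

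3) The unitary group of $N$ contains $\mathrm{diag}(-\omega,1)$, which acts as a rotation of order $6$ about $\sigma_0$. It also contains the transvection $v\mapsto v+\sqrt{-3}(n-z_4)(1,1)$, which acts as $\sigma\mapsto\sigma+1$. These generate $\Gamma^+$, because $\sigma\mapsto1-1/(3\sigma)$ has order $6$ and fixes $\sigma_0$. We conclude by 2) and the maximality of $\Gamma^+$.
\end{proof}

\begin{lem}\label{sep}
Locally on $M$, the period $\sigma$ depends only on $\alpha$, and $\tau$ depends only on $\beta$.
\end{lem}

\begin{proof}
By \eqref{ab}, the vector fields
\[\xi=(a-1)\partial_a+(b-1)\partial_b,\qquad\xi'=a(a-1)\partial_a+b(b-1)\partial_b\]
annihilate $\beta$ and $\alpha$ respectively. By Griffiths' formula, the derivative of the period map along $\xi$ is the bilinear form $(\ell,\ell')\mapsto\ell\ell'\,\xi(F)$ on linear forms, with values in degree $5$ of the Jacobian ring, and likewise for $\xi'$. These forms are $\Alt$-invariant. So it suffices to prove that $u_k\,\xi(F)=0$ and $xy\,\xi'(F)=0$ in the Jacobian ring.

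Put $s=\frac13\sum u_k^2$. The relations $\partial_xF=\partial_yF=0$ give $u_k^2=s+\omega^{-k}ax^2+\omega^kby^2$. Hence, for every $k$,
\[u_1u_2u_3=\ell_ku_k^2=g+\omega^kx(s+axy)+\omega^{-k}y(s+bxy).\]
It follows that $u_1u_2u_3=g$, $xs=-ax^2y$ and $ys=-bxy^2$. Now
\[u_1g=(u_1u_2)(u_1u_3)=\ell_2\ell_3u_2u_3=\ell_1\ell_2\ell_3u_1,\]
and similarly for $u_2,u_3$. Thus $u_k\,\xi(F)=u_kG=0$. Finally $xy\,\xi'(F)=-sG=0$.
\end{proof}

Let us finish the proof of Theorem \ref{T1}.

\begin{proof}
Suppose that two points of $M$ have equivariantly isomorphic polarized intermediate Jacobians. The isomorphism identifies the tangent cones of the theta divisors. It multiplies $x$, $y$ and $(u_1,u_2,u_3)$ by three scalars, and these are equal, as the terms $2u_1u_2u_3-\sum\ell_ku_k^2$ show. So the two points coincide.

The two projections $M\to B$ are fibrations with connected fibres. By Lemma \ref{sep}, $\sigma$ and $\tau$ are therefore multivalued functions of $\alpha\in B$ and $\beta\in B$, and they are not constant. Let $\Gamma_1\subset\Gamma^+$ and $\Gamma_2\subset PSL_2(\Z)$ be their monodromy groups. As $\pi_1(M)\to\pi_1(B)^2$ is surjective, the monodromy of $M$ acts on $\HH^2$ by the full product $\Gamma_1\times\Gamma_2$. By the first paragraph, the maps $B\to\Gamma_k\backslash\HH$ are injective.

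By Borel's extension theorem, $j_3(\sigma)$ is a rational function of $\alpha$. Away from finitely many points of $\Gamma^+\backslash\HH$, the finite covering $B$ injects into the connected covering $\Gamma_1\backslash\HH$, so they are equal. Thus $\Gamma_1$ has finite index, and its compactified modular curve is the $\alpha$-line. The map $B\to\Gamma_1\backslash\HH$ lifts locally to $\HH$, so the elliptic points and cusps are among $\alpha=1,-1,\infty$. The same holds for $\Gamma_2$ and $\beta$.

By \eqref{ab} and Lemma \ref{lattice} 3), the local monodromy at $\alpha=1$ is a rotation of order $6$ about $\lambda=0$. The one at $\beta=1$ is a rotation of order $3$ about $\mu=0$. Hence $\alpha=1$ and $\beta=1$ are the images of $\sigma_0$ and $\omega$. Exchanging $x$ with $y$ and $u_1$ with $u_2$ sends $(\alpha,\beta)$ to $(-\alpha,-\beta)$, so the orders at $-1$ are also $6$ and $3$. Each group has a cusp, which must be $\infty$.

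So $\Gamma_1$ and $\Gamma_2$ have types $(6,6,\infty)$ and $(3,3,\infty)$. Comparing areas, both have index $2$. Therefore $j_3=c(1-\alpha^2)$ and $j=c'(1-\beta^2)$. These double covers are branched over the elliptic points of order $2$, so $c=108$ and $c'=1728$. This proves part 2) for $\beta\ne\pm1$, and the case $\beta=\pm1$ follows by continuity in $\mathcal A_5$. Part 3) follows from Lemma \ref{groups} 1).
\end{proof}

\section{The N\'eron--Severi group of a Fano surface with maximal Picard number.}

We view elements of $\NS(A)$ as Hermitian forms. Since $S$ has class $\Theta^3/3!$, two forms with matrices $m,m'$ in an orthonormal basis for $\Theta$ have intersection number
\begin{equation}\label{int}
\tr(m)\tr(m')-\tr(mm')
\end{equation}
on $S$. For forms of rank one, which span the space, this is the computation of \cite[Section 4]{R1}. Let us prove Theorem \ref{T2}.

\begin{proof}
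1) Let $v_k=\frac12N(\mathfrak a_k)\sqrt{|D_k|}$ be the covolume of $\mathfrak a_k$. For $k<l$, the product $\mathfrak a_k\bar{\mathfrak a}_l$ is an invertible $\OO_k$-ideal of covolume $2v_kv_l/\sqrt{|D_l|}$. In the coordinates of the product, a Hermitian matrix $m$ lies in $\NS(A)$ if and only if
\[v_km_{kk}\in\Z\quad\text{and}\quad\im(m_{kl}\mathfrak a_k\bar{\mathfrak a}_l)\subset\Z\quad(k<l).\]
For the Euclidean norm $\tr(m^2)$, this lattice has covolume
\[\prod_kv_k^{-1}\prod_{k<l}\frac{\sqrt{|D_l|}}{v_kv_l}=\Bigl(\prod_kv_k\Bigr)^{-5}\prod_l|D_l|^{(l-1)/2}.\]
The matrix of the principal polarization has determinant $(\prod v_k)^{-1}$. So passing to an orthonormal basis for $\Theta$ multiplies this covolume by $(\prod v_k)^5$. Relative to $\tr(mm')$, the form \eqref{int} has the eigenvalue $4$ once and the eigenvalue $-1$ with multiplicity $24$. Hence $\vartheta^*\NS(A)$ has discriminant $4\prod|D_l|^{l-1}$. It has index $2$ in $\NS(S)$, which gives 1).

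2) We follow \cite{R1}. The map $\wedge^2H^0(\Omega_S)\to H^0(\Omega^2_S)$ is injective \cite{CG}, so the base $C$ of an irrational connected fibration is elliptic. The fibration extends to a morphism $A\to C$ with connected fibres. Conversely, the restriction to $S$ of such a morphism has connected fibres, because its Stein factorization also extends to $A$. So the fibrations correspond to the abelian fourfolds in $A$, that is, to the hyperplanes of $H_1(A,\Q)\simeq K^5$. The class of a fibre comes from a Hermitian form of rank one, whose kernel determines the hyperplane.

Let $p_k$ be the projections of $A$ onto its factors. The group $\NS(A)$ is generated by the classes $p_k^*(0)$ and $(p_l+\varphi p_k)^*(0)$, where $k<l$ and $\varphi\in\mathrm{Hom}(\CC/\mathfrak a_k,\CC/\mathfrak a_l)$. These restrict to classes of fibres.

3) Here $H=H_1(A,\Z)$ is a projective module over the order $\OO$ of discriminant $D$. The polarization is $\frac2{\sqrt{|D|}}\im h$ for a unimodular Hermitian form $h$ with values in $\OO$. The group $\NS(S)$ is generated by the self-adjoint endomorphisms of $H$ and $\frac12\mathrm{id}$, with the form \eqref{int}.

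At every prime $p$, the form $h$ is diagonalizable, with entries in $\Z_p^*$. It is in fact a unit multiple of the standard form. For odd $p$, this is because the rank is odd. For $p=2$, it is because $\OO\otimes\Z_2$ is unramified, so that every unit is a norm. Thus $\NS(S)$ is in the genus of the lattice obtained from the standard form.

In that lattice, the diagonal matrices and $\frac12\mathrm{id}$ span an odd unimodular lattice of signature $(1,4)$. The other entries give ten copies of $(\OO,-2|z|^2)$. Over $\Z[\frac12]$ we have $(\OO,-2|z|^2)\simeq\langle-2,2D\rangle$ and $\langle2,2\rangle\simeq\langle1,1\rangle$. So $\NS(S)$ and $\langle1\rangle\oplus\langle-1\rangle^{14}\oplus\langle D\rangle^{10}$ are isometric over $\Q$ and over $\Z_p$ for odd $p$. At $2$ they are odd unimodular lattices in the same space, hence isometric \cite[\S93]{OM}. They are indefinite and have a unimodular Jordan component of rank at least $3$ at every prime. Their genus therefore has a single class \cite[\S\S102, 104]{OM}.
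\end{proof}

\section{Tetrahedral cubics whose intermediate Jacobian is a fifth power.}

Suppose that $\sigma,\tau\in K$, and let $\kappa\in K$. Multiplication by $\kappa$ on $\CC^5$ acts on $\Lambda\otimes\Q$ by
\[(n,z_4)\mapsto(pn+qz_4,\ \bar qn+\bar pz_4),\qquad w_k\mapsto\gamma w_k+\delta\bar w_k,\]
where $p,q,\gamma,\delta\in\Q(\omega)$ satisfy
\begin{equation}\label{tn}
\kappa+\bar\kappa=p+\bar p=\gamma+\bar\gamma,\qquad|\kappa|^2=|p|^2-|q|^2=|\gamma|^2-|\delta|^2 .
\end{equation}
Let $e_0,\dots,e_4$ be the basis of $\Lambda$, and let $f=e_0+e_1+e_2+e_3$. For $\varepsilon\in\E$, substitution gives
\begin{equation}\label{kappa}
\begin{aligned}
\kappa(\varepsilon e_0)&=\tfrac14(p-\gamma)\varepsilon f+\gamma\varepsilon e_0+\tfrac12\delta\bar\varepsilon\sum_{k=1}^3\omega^{-k}e_k+\tfrac12\bar q\varepsilon e_4,\\
\kappa(\varepsilon e_4)&=\tfrac12q\varepsilon f+\bar p\varepsilon e_4 .
\end{aligned}
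\end{equation}
Put $\E_2=\E\otimes\Z_2$. Since $\kappa$ commutes with $V$, it preserves $\Lambda\otimes\Z_2$ if and only if
\begin{equation}\label{two}
p\in\E_2,\qquad p-\gamma\in4\E_2,\qquad q,\delta\in2\E_2 .
\end{equation}

Let us prove parts 1) and 2) of Theorem \ref{T3}.

\begin{proof}
\emph{Necessity.} Suppose that $\Lambda$ is projective over $\OO=\Z[\kappa]$. If $p$ is not congruent to $0$ or $1$ modulo $2$, the trace and the norm of $\kappa$ are odd, so $D\equiv5\bmod8$.

Otherwise, replacing $\kappa$ by $\kappa-1$ if necessary, we have $p,\gamma\in2\E_2$. Then $\OO/2\OO=\mathbb F_2[\kappa]/(\kappa^2)$, so $\kappa$ has rank $5$ on $\Lambda/2\Lambda$. But modulo $2\Lambda+\E f$, the vector $\sum\omega^{-k}e_k$ is fixed by $V$. By \eqref{kappa}, the image of $\kappa$ modulo $2\Lambda+\E f$ is then the image of $\E e_0$. So the rank is at most $2+2$, a contradiction.

By Lemma \ref{groups}, the lattices $\Z+\sigma\Z\supset\Z+3\sigma\Z$ are $\OO$-modules. At $3$ they are direct summands of $\Lambda$, hence invertible. So $\OO$ has an invertible ideal of norm $3$. Now recall the classical formulas
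\begin{equation}\label{jt}
j(\sigma)=\frac{(t+27)(t+243)^3}{t^3},\qquad j(3\sigma)=\frac{(t+27)(t+3)^3}t .
\end{equation}
If $D=-3$, both values vanish. Then $t=-27$ and $\alpha=\pm1$, so the cubic is singular.

\emph{Construction.} Let $D$ satisfy the conditions, and put $\kappa=\frac12(1+\sqrt D)$. Let $\mathfrak p$ be an invertible ideal of norm $3$, and let $\mathfrak a,\mathfrak b$ be any invertible ideals. Choose $\sigma$ so that the pair $(\Z+\sigma\Z,\Z+3\sigma\Z)$ is homothetic to $(\mathfrak a,\mathfrak{pa})$. Choose $\tau$ so that $\Z+\tau\Z$ is homothetic to $\mathfrak b$. Then
\[N\oplus\E^3\simeq\mathfrak a\oplus\mathfrak{pa}\oplus\mathfrak b^{\oplus3}\]
is stable under $\kappa$, so $p,q,\gamma,\delta\in\E_2$.

The trace and the norm of $\kappa$ are odd. By \eqref{tn}, $p$ and $\gamma$ are units of $\E_2$ and $q,\delta\in2\E_2$. Hence $p$ and $\gamma$ are roots modulo $4$ of the minimal polynomial of $\kappa$, which is irreducible over $\mathbb F_2$. Replacing $\tau$ by $\tau+1$ conjugates $\gamma$ modulo $2$, because $\omega+1\equiv\bar\omega$. So we may assume that $p\equiv\gamma\bmod2$. Then $p\equiv\gamma\bmod4$ by Hensel's lemma.

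By \eqref{two}, $\Lambda$ is an $\OO$-module. It differs from $N\oplus\E^3$ only at $2\OO$, which is a principal maximal ideal. Thus $\Lambda$ is projective, with Steinitz class $\mathfrak p\mathfrak a^2\mathfrak b^3$.

\emph{Smoothness.} The numbers $j(\sigma),j(3\sigma),j(\tau)$ are singular moduli of discriminant $D$. They are non-zero and conjugate over $\Q$. In particular $t\ne-27$, so $\alpha\ne\pm1$. Suppose that $\alpha=\beta$, and put $u=j_3(\sigma)$. By \eqref{mod} and \eqref{jt},
\[j(\tau)=16u,\qquad j(\sigma)j(3\sigma)=u(u+192)^3 .\]
After conjugating these equations, we may assume that $j(\tau)$ has the largest absolute value among its conjugates. The function $j(\frac{1+iy}2)$ is real and decreasing for $y\ge\sqrt3$, and equals $-2^{15}$ at $y=\sqrt{11}$. As $|D|\ge11$, we get $|u|\ge2^{11}$. Then
\[|u|^4/8\le|u(u+192)^3|\le|j(\tau)|^2=2^8|u|^2,\]
which is impossible. This proves 1).

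For 2), take $\mathfrak a=\mathfrak p\mathfrak c^3$ and $\mathfrak b=\mathfrak p^{-1}\mathfrak c^{-2}$, with $\mathfrak c\in\mathrm{Pic}(\OO)$. Then $\Lambda$ is free, so $A\simeq(\CC/\OO)^5$. The pair $(\alpha^2,\beta^2)$ determines $j(\tau)$ and $\{j(\sigma),j(3\sigma)\}$, so it takes at least $\frac12\#\mathrm{Pic}(\OO)$ values. A cubic with its action of $\Alt$ determines this pair, and $\#\Aut(X)$ is bounded \cite{R1}. Since $\#\mathrm{Pic}(\OO)\to\infty$, the result follows.
\end{proof}

\section{The unique Fano surface of rank $25$ and discriminant $11^{10}$.}

In this section $\OO=\Z[\nu]$. By Theorem \ref{T2} 1), $\NS(S)$ has rank $25$ and discriminant $11^{10}$ if and only if all the $D_k$ equal $-11$, that is, $A\simeq(\CC/\OO)^5$. The period lattice is then a positive definite unimodular Hermitian $\OO$-lattice $(L,h)$ of rank $5$, and $\Theta$ has Hermitian form $H=\frac2{\sqrt{11}}h$.

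We call $h(v)=h(v,v)$ the norm of $v$, and a vector of norm $2$ a root. A vector of norm $1$ splits off an orthogonal summand. So the period lattice of a cubic has no such vector, as $\Theta$ is irreducible.

For any positive definite unimodular $L$, let $\theta_L$ be the canonical theta function for $H$ and the semicharacter $(-1)^{h(v)}$. The quadratic form $h$ on $L/2L$ is a sum of anisotropic planes. Hence $\theta_L$ is odd when $L$ has odd rank.

\begin{lem}\label{grad}
Let $L$ have rank $5$ and no vector of norm $1$. Then $d\theta_L(0)=0$ if and only if $L$ has no root.
\end{lem}

\begin{proof}
In any rank, we have the classical Fourier expansion
\[|\theta_L(z)|^2e^{-\pi H(z,z)}=c\sum_{v\in L}(-1)^{h(v)}e^{-\frac\pi2H(v,v)+2i\pi\im H(v,z)},\qquad c>0 .\]
Put $T_L(q)=\sum_vq^{h(v)}$ and $q_0=-e^{-\pi/\sqrt{11}}$. In odd rank, the value at $z=0$ gives $T_L(q_0)=0$. The Laplacian at $0$ shows that $T_L'(q_0)$ is a non-zero multiple of $\|d\theta_L(0)\|^2$. In particular, $T=T_\OO=1+2q+4q^3+\cdots$ has a simple zero at $q_0$.

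With the form $h+\bar h$, the lattice $L$ is even and $11$-modular. By Quebbemann's theorem \cite{Qu}, $T_L$ is a weighted homogeneous polynomial in $T$, of weight $1$, and $\Delta=q\prod(1-q^k)^2(1-q^{11k})^2$, of weight $2$. Let $n_2$ be the number of roots. Comparing the coefficients of $1,q,q^2$ gives
\[T_L=T^5-10\,T^3\Delta+n_2\,T\Delta^2 .\]
Thus $T_L'(q_0)=n_2T'(q_0)\Delta(q_0)^2$, and $\Delta(q_0)\neq0$.
\end{proof}

Hermitian lattices of small rank have been enumerated by computer \cite{Sc}. We give a direct argument for the case we need. Let $L_0$ be the period lattice of the Klein cubic. By \cite{A1}, its automorphism group is $\{\pm1\}\times PSL_2(\mathbb F_{11})$, of order $1320$. We define three more lattices as overlattices of an orthogonal sum $(R\otimes\OO)\oplus\OO e$, where $R$ is a root lattice.
\begin{itemize}
\item For $L_1$, take $R=A_4$ and $h(e)=5$. Adjoin $w+\sqrt{-11}\,e/5$, where $w\in A_4^*$ has norm $\frac45$.
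\item For $L_2$, take $R=A_2\oplus A_2$ and $h(e)=3$. Adjoin $\nu(w+w'+e/3)$, $\bar\nu(w+e/3)$ and $\bar\nu(w'+e/3)$, where $w,w'$ have norm $\frac23$ in the two copies of $A_2^*$.
\item For $L_3$, exchange $\nu$ and $\bar\nu$ in the definition of $L_2$.
\end{itemize}
These lattices are integral. The indices are $25,27,27$, so they are unimodular. In each case $\OO e$ and each irreducible component of $R\otimes\OO$ remain primitive, and the Weyl group $W$ of $R$ acts.

\begin{lem}\label{four}
Every positive definite unimodular $\OO$-lattice of rank $5$ without vectors of norm $1$ is one of $L_0,\dots,L_3$.
\end{lem}

\begin{proof}
Let $L$ be $L_1$, $L_2$ or $L_3$. Its vectors of norm $1$ span a $W$-stable orthogonal summand $\OO^k$. If $0<k<5$, then this summand or its complement is $\OO e$ or a component of $R\otimes\OO$. But these are not unimodular. If $k=5$, the roots form the system $D_5$. It contains no $A_2\oplus A_2$, and for a subsystem $A_4$ the adjoined vector is $w\pm e/5$, whereas $\sqrt{-11}\not\equiv\pm1\bmod5$. So $k=0$.

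By Lemma \ref{grad}, the kernel of $d\theta_L(0)$ is a hyperplane canonically attached to $L$. It is $W$-stable, so it is $e^\perp$.

The roots of $L\cap e^\perp$ are those of $R$. Indeed, $h(v+\nu v')\ge\frac{11}4h(v')$ for $v,v'\in R$, so $R\otimes\OO$ has no other roots. This settles $L_1$. For $L_2$, any other vector of $L\cap e^\perp$ has two non-zero components, each in a copy of $A_2\otimes\OO+\OO\bar\nu w$. This unimodular lattice contains $A_2$, so it is not $\OO^2$ and has no vector of norm $1$. Such a vector thus has norm at least $4$. The case of $L_3$ is the same.

It follows that isometries preserve $\pm e$ and $R$. As the $\OO$-modules $L/(R\otimes\OO\oplus\OO e)$ differ, the three lattices are not isometric. Modulo $W$, an automorphism acts by signs on $w,w',e$, and possibly exchanges $w$ and $w'$. The adjoined vectors force the signs to be equal. So the automorphism groups have orders at most $240,144,144$. In particular, none of these lattices is $L_0$.

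Let $m_k=\sum1/\#\Aut(L)$ be the mass of the positive definite unimodular lattices of rank $k$, and let $\chi$ be the quadratic character of conductor $11$. The mass formula \cite{HK} reads
\[m_k=c_k\prod_{l=1}^k\frac{|B_{l,\chi^l}|}{2l},\]
where $c_k=1$ for odd $k$ and $c_k=11^{k/2}+(-1)^{k/2}$ for even $k>0$. For even $l$, $B_{l,\chi^l}$ means the ordinary Bernoulli number. The five absolute values are $1,\frac16,18,\frac1{30},\frac{12750}{11}$, so
\[(m_0,\dots,m_5)=\Bigl(1,\frac12,\frac5{24},\frac1{16},\frac{61}{1920},\frac{85}{2816}\Bigr).\]
Let $m_k'$ be the mass of the lattices without vectors of norm $1$. Since $\#\Aut(\OO^k)=2^kk!$, we have $\sum m_k'x^k=e^{-x/2}\sum m_kx^k$. This gives
\[m_5'=\frac{149}{7920}=\frac1{1320}+\frac1{240}+\frac1{144}+\frac1{144},\]
so the four lattices exhaust the mass.
\end{proof}

Let us prove part 3) of Theorem \ref{T3}.

\begin{proof}
By Lemma \ref{four} and the Torelli theorem, it suffices to exclude $L=L_1,L_2,L_3$. Suppose that $L$ is the period lattice of a cubic. The symmetric divisor $\Theta$ has its only singular point at $0$, with multiplicity $3$. So its semicharacter is $W$-invariant and its theta function is odd.

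Write this semicharacter as $(-1)^{h(v)+\im H(v_0,v)}$, with $v_0\in(L/2L)^W$. The index of $R\otimes\OO\oplus\OO e$ in $L$ and the determinant of $R$ are odd, so $v_0\in(\OO/2\OO)e$. If $v_0\ne0$, then $h(v_0)$ is odd, so the Arf invariant changes and the theta function is even. Thus $v_0=0$, and $\Theta$ is the divisor of $\theta_L$. But $d\theta_L(0)\neq0$ by Lemma \ref{grad}, a contradiction.
\end{proof}

\begin{rem}
Take $\sigma=\frac{1+i\sqrt{11}}6$ and $\tau=\kappa=3\sigma$ in Section 4. Then $p+q=2+\omega$ and $\gamma+\delta=\omega$, so $p\equiv\gamma\bmod2$. By Theorem \ref{T3} 3), $\Lambda_{\sigma,\tau}$ is the period lattice of the Klein cubic.
\end{rem}

\section{The Picard numbers of Fano surfaces.}

Let us prove Theorem \ref{T4}.

\begin{proof}
\emph{The other values do not occur.} We use the following facts from \cite[Section 2]{HL}. The Picard number is additive over the isotypic components of $A$. A power $E^k$ of an elliptic curve contributes $k^2$ or $k(k+1)/2$, according as $E$ has complex multiplication or not. A component of dimension $d$ which is the $k$-th power of a simple variety contributes at most $d(2k+1)/2$. So if $A$ is isotypic, then $\rho\le7$ or $\rho\in\{15,25\}$. If $A$ has a component of dimension $4$, then $\rho\le11$ or $\rho=17$. Otherwise $\rho\le9+4$.

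\emph{The values $9,10,12,13,15,25$.} These are the Picard numbers of $E_\sigma^2\times E_\tau^3$. Each occurs on a dense subset of $\HH^2$, so Theorem \ref{T1} applies.

\emph{The values $1,2,3$.} The very general cubic has $\rho=1$ \cite{R2}. For $2$ and $3$ we use cyclic cubics, whose endomorphisms are studied in \cite{Ac}. Give $\E^5$ the Hermitian form $\sum_0^3|z_k|^2-|z_4|^2$. Let $v\in\CC^5$ be a negative vector orthogonal to no vector of norm $1$ of $\E^5$. By \cite{ACT}, the torus $\CC^5/\E^5$, with complex structure $-i$ on $\CC v$ and $i$ on $v^\perp$, is the intermediate Jacobian of a smooth cubic.

Decompose $\NS(A)\otimes\Q$ under the action of $\omega$. Below, rational means defined over $\Q(\omega)$. The invariant part is the space of rational self-adjoint operators having $v$ as an eigenvector. The other part comes from the rational alternating bilinear forms vanishing on $v^\perp$. Such a form has rank at most $2$, and if it is non-zero its kernel lies in $v^\perp$. So it is zero unless $v$ lies in a rational plane.

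Let $U=(1,1,0,0,0)^\perp\simeq\langle2,1,1,-1\rangle$. If $v$ is very general in $U$, the operators above are scalar on $U$, and $\rho=2$. Next, the operator
\[\phi=\begin{pmatrix}0&1\\2&0\end{pmatrix}\oplus\frac12\begin{pmatrix}3&1\\-1&-3\end{pmatrix}\]
on $U$ is self-adjoint, and $\phi^2=2$. Take $v$ very general in its indefinite eigenspace. The smallest rational subspace containing $v$ is $U$. The operators are now those whose restriction to $U$ lies in $\Q[\phi]$, so $\rho=3$.

\emph{The values $4,5,6,7$.} Consider a smooth cubic \eqref{V4} whose forms $\ell_k$ are pairwise non-proportional. As in \cite{CMZ}, project from the line $x=y=u_3=0$. The discriminant of the conic bundle is the transverse union of the conic $u_3^2=\ell_1\ell_2$ and the cubic $g=\ell_3u_3^2$. The double covers of these components are given by $\sqrt{\ell_1G}$ and $\sqrt{\ell_3G}$. By \cite{B1}, $A$ is isogenous to the product of their Prym varieties. Both covering curves are biquadratic covers of the $(x:y)$-line, so
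\[A\sim E_1\times E_2\times E_3\times\mathrm{Jac}(C),\qquad E_k:Y^2=\ell_kG,\quad C:Y^2=gG .\]

Each Picard number $m\in\{1,2,3,4\}$ occurs on a dense subset of $\mathcal A_2$. So we can fix a curve $C:Y^2=g_0G$ with $\rho(\mathrm{Jac}(C))=m$ and no automorphism of order $3$. The degree $3$ map $g_0/G$ is then not Galois, so it has a simple critical point and monodromy group $\mathfrak S_3$. Put $g=g_0/c$. The roots $\epsilon_1,\epsilon_2,\epsilon_3$ of the $\ell_k$ form the fibre of this map over $c$. The period $\tau_k$ of $E_k$ is a locally biholomorphic function of $\epsilon_k$. Hence, for very general $c$, no $E_k$ has complex multiplication or is an isogeny factor of $\mathrm{Jac}(C)$.

Suppose that $E_1$ and $E_2$ are isogenous for uncountably many $c$. By analytic continuation, $\tau_2$ is then a M\"obius transform of $\tau_1$ everywhere on the Galois closure, over $c\ne\infty$. But at a point where $\epsilon_2=\epsilon_3\ne\epsilon_1$, we have $d\epsilon_1=0$ and $d\epsilon_2\neq0$. So the $E_k$ are pairwise non-isogenous for very general $c$, and $\rho=m+3$.

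\emph{The values $8,11,17$.} The cubic
\[x_1^3+x_2^3+x_3^3+x_4^3-3x_0(x_1x_2+bx_3x_4)+cx_0^3=0\]
is smooth for $c\notin\{0,1,b^3,1+b^3\}$. The group $\mathfrak S_3\times\mathfrak S_3$ acts on it. Under this action, $H^{2,1}$ is the sum of three distinct irreducible representations defined over $\Q$, of dimensions $2,2,1$. Hence $A\sim E_1^2\times E_2^2\times E_0$. By \cite[Section 1]{R2}, we may take for $E_1$ and $E_2$ the bases of the cones with vertices $(0:1:-1:0:0)$ and $(0:0:0:1:-1)$:
\begin{align*}
E_1&:\ x_3^3+x_4^3-3bx_0x_3x_4+(c-1)x_0^3=0,\\
E_2&:\ x_1^3+x_2^3-3x_0x_1x_2+(c-b^3)x_0^3=0 .
\end{align*}
For $c=0$ and $b^3\ne0,-1$, the cubic has a single node, while $E_1$ and $E_2$ stay smooth. The vanishing cycle is non-zero and spans a one-dimensional representation, so $j(E_0)$ has a pole. Along a curve of smooth cubics degenerating to such a point, $E_0$ therefore varies and is generically isogenous to neither $E_1$ nor $E_2$.

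On the curve $b^3=k(c-1)$ with $k\ne0,1$, the curve $E_1$ is constant and $E_2$ varies. Choose $k$ so that $E_1$ has complex multiplication. The very general member then has $\rho=4+3+1=8$.

On the line $b=1$, the curves $E_1\simeq E_2$ vary, and the very general member has $\rho=10+1=11$. The image of $(j(E_1),j(E_0))$ in $\CC^2$ is neither a modular curve nor a horizontal or vertical line. By Andr\'e's theorem \cite{An}, it contains only finitely many pairs of singular moduli. So for infinitely many $c$, the curve $E_1$ has complex multiplication and $E_0$ does not. Then $\rho=16+1=17$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ac} J. Achter, \emph{On the abelian fivefolds attached to cubic surfaces}, arXiv:1208.2974.
\bibitem{A1} A. Adler, \emph{On the automorphism group of a certain hypersurface}, J. Algebra 52 (1978).
\bibitem{A2} A. Adler, \emph{Some integral representations of $PSL_2(\mathbb F_p)$ and their applications}, J. Algebra 72 (1981).
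\bibitem{ACT} D. Allcock, J. Carlson, D. Toledo, \emph{The complex hyperbolic geometry of the moduli space of cubic surfaces}, J. Algebraic Geom. 11 (2002).
\bibitem{An} Y. Andr\'e, \emph{Finitude des couples d'invariants modulaires singuliers sur une courbe alg\'ebrique plane non modulaire}, J. Reine Angew. Math. 505 (1998).
\bibitem{B1} A. Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).
\bibitem{B2} A. Beauville, \emph{Les singularit\'es du diviseur $\Theta$ de la jacobienne interm\'ediaire de l'hypersurface cubique dans $\mathbb P^4$}, Lecture Notes in Math. 947, Springer, 1982.
\bibitem{BL} C. Birkenhake, H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.
\bibitem{CT} J. Carlson, D. Toledo, \emph{Cubic surfaces with special periods}, arXiv:1104.1782.
\bibitem{CMZ} S. Casalaina-Martin, L. Marquand, Z. Zhang, \emph{The moduli space of cubic threefolds with a non-Eckardt type involution via intermediate Jacobians}, arXiv:2210.14397.
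\bibitem{CG} H. Clemens, P. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972).
\bibitem{Ha} M. Hartlieb, \emph{Special subvarieties in the locus of intermediate Jacobians of cubic threefolds}, arXiv:2304.03214.
\bibitem{HK} K. Hashimoto, H. Koseki, \emph{Class numbers of definite unimodular Hermitian forms over the rings of imaginary quadratic fields}, T\^ohoku Math. J. 41 (1989).
\bibitem{HL} K. Hulek, R. Laface, \emph{On the Picard numbers of abelian varieties}, arXiv:1703.05882.
\bibitem{JK} B. Jordan, A. Keeton, B. Poonen, E. Rains, N. Shepherd-Barron, J. Tate, \emph{Abelian varieties isogenous to a power of an elliptic curve}, Compos. Math. 154 (2018).
\bibitem{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.
\bibitem{Qu} H.-G. Quebbemann, \emph{Modular lattices in Euclidean spaces}, J. Number Theory 54 (1995).
\bibitem{R1} X. Roulleau, \emph{The Fano surface of the Klein cubic threefold}, arXiv:1001.4853.
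\bibitem{R2} X. Roulleau, \emph{Fano surfaces with $12$ or $30$ elliptic curves}, arXiv:1001.4855.
\bibitem{R3} X. Roulleau, \emph{Genus $2$ curve configurations on Fano surfaces}, arXiv:1002.4467.
\bibitem{Sc} A. Schiemann, \emph{Classification of Hermitian forms with the neighbour method}, J. Symbolic Comput. 26 (1998).
\end{thebibliography}

\end{document}
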